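\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\kJ}{\kappa_{\mathrm J}}
\newcommand{\kS}{\kappa_{\mathrm S}}
\newcommand{\Cs}{C_{\mathrm{sum}}}

\begin{document}

\title{Source--Channel Separation over a Multiple Access Channel: A Necessary and Sufficient Condition and the Exact Worst-Case Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
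\maketitle

\begin{abstract}
We determine the discrete memoryless multiple access channels (MACs) over which Shannon's separation theorem holds. Each of $K$ correlated sources has its own distortion measure, and the decoder may have side information. First, the largest factor by which separate source and channel coding can increase the required bandwidth is found in single-letter form for every MAC. Next, it is shown that separation is optimal for all sources and distortion measures if and only if the MAC is a degraded version of an orthogonal MAC, with receiver-known state, that has the same capacity region. This condition is necessary even without side information. The exact worst-case loss is also found for lossless transmission, and for sources that are conditionally independent given the decoder's side information. The latter result answers a question of G\"uler, G\"und\"uz and Yener: separation fails for such sources over every MAC whose capacity region is not a box. Finally, the formulas are evaluated for deterministic and Gaussian channels. Over the symmetric $K$-user Gaussian MAC, the worst-case factor is exactly $K$ at every signal-to-noise ratio.
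\end{abstract}

\section{Introduction}

Over a point-to-point channel, nothing is lost by compressing the source into bits and then sending the bits reliably \cite{Shannon}. Cover, El Gamal and Salehi showed that this can fail when correlated sources are sent over a multiple access channel (MAC) \cite{CES}. This paper identifies the channels over which it fails, and computes by how much.

Several sufficient conditions for separation are known. It is optimal for arbitrary sources over orthogonal links \cite{XiaoLuo,Tian,Jalali}, and for independent sources without side information over arbitrary channels \cite{Tian}. For lossless reconstruction, it is optimal over finite-field additive channels \cite{Ray}, and over any MAC if the sources are conditionally independent given side information at the decoder \cite{GEGP}. G\"uler, G\"und\"uz and Yener \cite{GGY} proved a lossy version of the last result, assuming that the encoders also see the side information. They left open whether this assumption is needed \cite[Remark~1]{GGY}.

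In the other direction, there are counterexamples for particular channels. Some use the correlation of the sources to correlate the channel inputs \cite{CES,LT}. Others ask the decoder for a function of several sources, which the channel helps to compute \cite{NG}. To our knowledge, no condition on the channel was known to be both necessary and sufficient. One obstacle is that neither the performance of joint coding nor the distributed rate-distortion region is known in general.

In the first part of the paper we compute the \emph{price of separation} of a MAC, that is, the supremum over sources, decoder side information and distortion measures of the ratio between the bandwidths needed by separate and by joint coding (Theorem~\ref{thm:price}). It equals the least number of channel uses needed to carry the link capacities of an orthogonal MAC of which the given channel is a degraded version. Such orthogonal models come from network equivalence \cite{KEM} and MAC simulation \cite{Kurri,Nema}, and the resulting upper bound on the price follows the argument of \cite{Tian,Jalali}. Our contribution is the matching lower bound.

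In the second part we characterize the channels over which separation is always optimal. The main result, Theorem~\ref{thm:main}, is a converse to the separation theorem for orthogonal channels: up to a receiver-known state and a degradation that costs no capacity, there are no other examples, even without side information. Theorem~\ref{thm:ci} gives the exact price for conditionally independent sources and settles the question of \cite{GGY}. Theorem~\ref{thm:lossless} gives the price for lossless transmission. We then specialize to deterministic and Gaussian channels.

The main difficulty is that each distortion measure involves only one source, so the decoder is never asked for something that no single encoder knows. We overcome this with a source in which one encoder holds a large random table and the decoder must name one of its entries. This task forces any distributed source code to imitate the channel. Its analysis uses the index argument of one-way communication complexity \cite{KNR} and the wringing technique \cite{Dueck,Ahlswede}. Tailoring a distortion measure to a channel is an idea familiar from \cite{GRV}.

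Logarithms are to base two. Boldface denotes a tuple over users, so that $\bX=(X_1,\ldots,X_K)$, and $\bX_{-k}$ omits user $k$. The $i$th symbol of user $k$ is $X_{ki}$, and $\bX_i$ is the tuple at time $i$. We write $\Gamma(A_1;\ldots;A_K)=\sum_kH(A_k)-H(A_1,\ldots,A_K)$ for the total correlation, which cannot increase when its arguments are processed separately.

\section{System Model}

There are $K\ge2$ encoders and one decoder, connected by a memoryless MAC $W(y|\bx)$. Alphabets are finite unless stated otherwise. Let $\cC$ be the capacity region, $C_k$ the largest rate of user $k$ in $\cC$, and $\Cs$ the sum capacity. We assume that $W$ depends on every input, so that all $C_k>0$. The number of channel uses needed to carry a rate vector $R\ge0$ is
\begin{equation}\label{gauge}
\|R\|=\min\{t\ge0:R\in t\,\cC\}=\max_{\lambda\in\Lambda_W}\lambda\cdot R,
\end{equation}
where $\Lambda_W=\{\lambda\ge0:\lambda\cdot r\le1\text{ for all }r\in\cC\}$ is compact and convex.

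A \emph{source problem} consists of a pmf $p(s_1,\ldots,s_K,z)$, distortion measures $d_k:\mathcal S_k\times\hat{\mathcal S}_k\to[0,\infty)$ and targets $D_k$. The sequence $(\bS^n,Z^n)$ is i.i.d. Encoder $k$ maps $S_k^n$ to $X_k^m$, and the decoder maps $(Y^m,Z^n)$ to $\hat{\bS}^n$. There is no side information if $Z$ is constant. A code meets the targets within $\epsilon$ if $\frac1n\sum_i\E[d_k(S_{ki},\hat S_{ki})]\le D_k+\epsilon$ for all $k$.

In a distributed source code, encoder $k$ instead delivers an index $M_k$ to the decoder. Let $\cR$ be the closed set of rate vectors at which such codes meet the targets within every $\epsilon>0$.

\begin{definition}{(Bandwidth ratios)}
The joint coding ratio $\kJ$ is the infimum of all $\kappa\geq0$ such that, for every $\epsilon>0$, some code with $m\le n(\kappa+\epsilon)$ meets the targets within $\epsilon$. The separate coding ratio is $\kS=\min_{R\in\cR}\|R\|$. Separation is optimal if $\kS=\kJ$.
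\end{definition}

We always have $\kJ\le\kS$. Note that $\cR$ is the operational region, so separation may use any distributed source code, including structured and multi-letter ones.

\begin{definition}{(Price of separation)}
$\Pi(W)$ is the supremum of $\kS/\kJ$ over all source problems with $0<\kJ<\infty$. We write $\Pi_{\mathrm{ci}}(W)$ for the supremum over problems in which $S_1,\ldots,S_K$ are conditionally independent given $Z$. We write $\Pi_0(W)$ for the supremum over lossless problems, that is, those with Hamming distortions and all $D_k=0$.
\end{definition}

\begin{definition}{(Orthogonal cover)}
A cover of $W$ is a factorization
\begin{equation}\label{cover}
W(y|\bx)=\sum_{q,\bu}p(q)\Big[\prod_{k=1}^Kp(u_k|x_k,q)\Big]p(y|q,\bu).
\end{equation}
Its capacity vector $c$ has entries $c_k=\max_{p(x_k)}I(X_k;U_k|Q)$, where $X_k$ is independent of $Q$.
\end{definition}

A cover exhibits $W$ as a degraded version of $K$ parallel links that share a state $Q$ known at the receiver. The capacity region of these links is the box $\prod_k[0,c_k]$. This box contains $\cC$, so $c_k\ge C_k$. Every channel has the cover $U_k=X_k$.

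\section{The Price of Separation}

We begin with the worst case over all source problems.

\begin{theorem}\label{thm:price}
For every MAC,
\begin{equation}\label{price}
\Pi(W)=\min_{\text{covers of }W}\|c\|,
\end{equation}
and $\kS\le\Pi(W)\kJ$ for every source problem. In \eqref{price}, it suffices to consider $Q,U_1,\ldots,U_K$ with at most $N_*=|\mathcal Y|\prod_k|\mathcal X_k|+\sum_k|\mathcal X_k|+1$ values each.
\end{theorem}

\begin{proof}
The proof is in Appendix~\ref{app:price} and uses the lemmas of Appendix~\ref{app:lemmas}.
\end{proof}

\begin{remark}
The problems that approach \eqref{price} have mutually independent sources and only one nontrivial distortion constraint, which uncoded transmission meets. The worst case therefore does not require correlated channel inputs.
\end{remark}

\section{Separation Theorems}

We now give necessary and sufficient conditions for the optimality of separation in three classes of problems.

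\subsubsection{Separation for Arbitrary Sources}

The lower bound in Theorem~\ref{thm:price} uses decoder side information. The next theorem shows that removing the side information does not enlarge the set of channels over which separation holds.

\begin{theorem}\label{thm:main}
For a MAC $W$, the following are equivalent.
\begin{enumerate}
\item[(i)] Separation is optimal for every source problem.
\item[(ii)] Separation is optimal for every source problem that has no side information and a source pmf of full support.
\item[(iii)] $W$ has an orthogonal cover with $c\in\cC$, that is, with the same capacity region as $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:price} shows that (iii) implies (i), and (i) contains (ii). Appendix~\ref{app:main} shows that (ii) implies (iii).
\end{proof}

Sources of full support have no common part. The failure of (ii) therefore cannot be repaired by sending common parts as common messages, as in \cite[Theorem~2]{GGY}.

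\begin{remark}
Suppose that (iii) holds and that $\Cs$ is achieved by a product input of full support. For this input, $I(\bX;Y)=\Cs\ge\sum_kc_k\ge I(\bX;Q,\bU)$, so $\bX-Y-(Q,\bU)$ is a Markov chain. The cover is then also a degraded version of $W$. In this case, separation holds exactly when $W$ is itself equivalent to an orthogonal MAC with receiver-known state. An example is the channel that reveals the input and the identity of one randomly chosen user.
\end{remark}

\subsubsection{Separation for Conditionally Independent Sources}

Suppose that the sources are conditionally independent given $Z$. If all terminals know $Z$, separation is optimal over every two-user MAC \cite[Theorem~3]{GGY}. If only the decoder knows $Z$, the source coding problem splits into Wyner--Ziv problems \cite{WZ,Gastpar}. Nevertheless, separation can fail.

\begin{theorem}\label{thm:ci}
Let $\hat c_k$ be the minimum of $c_k$ over all covers of $W$. Then
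\begin{equation}\label{priceci}
\Pi_{\mathrm{ci}}(W)=\|(\hat c_1,\ldots,\hat c_K)\|.
\end{equation}
Separation is optimal for all sources that are conditionally independent given the decoder's side information if and only if $\hat c\in\cC$.
\end{theorem}

\begin{proof}
Both bounds are proved in Appendix~\ref{app:ci}.
\end{proof}

Thus the only effect of conditional independence is that each user may choose its own cover.

\begin{corollary}
If $\cC$ is not a box, then separation is strictly suboptimal for some problem without side information. It is also strictly suboptimal for some problem whose sources are conditionally independent given the decoder's side information.
\end{corollary}

\begin{proof}
Every cover has $c\ge\hat c\ge(C_1,\ldots,C_K)$, and the last vector lies outside $\cC$.
\end{proof}

\subsubsection{Separation for Lossless Transmission}

Given $\lambda\ge0$, number the users so that $\lambda_1\ge\cdots\ge\lambda_K$, and define
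\begin{equation}\label{mubar}
\bar\mu(\lambda)=\max_{p(\bx)}\sum_k\lambda_kI(X_k;Y|X_{k+1},\ldots,X_K).
\end{equation}
Restricting the maximum to product pmfs gives $\mu(\lambda)=\max_{r\in\cC}\lambda\cdot r$.

\begin{theorem}\label{thm:lossless}
For every MAC, $\Pi_0(W)=\max_{\lambda\ge0,\,\lambda\ne0}\bar\mu(\lambda)/\mu(\lambda)$. This value is approached by sources of full support without side information. Separation is optimal for all lossless problems if and only if $\bar\mu=\mu$.
\end{theorem}

\begin{proof}
The argument, which is shorter than in the lossy case, is in Appendix~\ref{app:lossless}.
\end{proof}

\section{Deterministic and Gaussian Channels}

\subsection{Deterministic MACs}

Let $Y=\phi(\bX)$. Call two letters of user $k$ equivalent if they give the same output for every $\bx_{-k}$, and let $n_k$ be the number of equivalence classes.

\begin{corollary}
For a deterministic MAC, $\Pi(W)=\Pi_{\mathrm{ci}}(W)=\|(\log n_1,\ldots,\log n_K)\|$. Separation is optimal for all sources if and only if $Y$ determines the class of every input.
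\end{corollary}

\begin{proof}
Consider any cover and a state $q$ of positive probability. If $x_k$ and $x_k'$ can produce the same $u_k$, then for every $\bx_{-k}$ some $p(\cdot|q,\bu)$ is concentrated on both $\phi(x_k,\bx_{-k})$ and $\phi(x_k',\bx_{-k})$. The two letters are therefore equivalent. Hence $c_k\ge\log n_k$, with equality for all $k$ when $U_k$ is the class of $X_k$. Finally, $Y$ takes at most $\prod_kn_k$ values, so $(\log n_k)_k\in\cC$ exactly when distinct tuples of classes give distinct outputs.
\end{proof}

For the $K$-user modulo-two adder, $\Pi_0=1$, in agreement with \cite{Ray}, whereas $\Pi=\Pi_{\mathrm{ci}}=K$. The lossless and lossy separation theorems thus hold over different sets of channels.

For the two-user binary adder $Y=X_1+X_2$, we get $\Pi=\Pi_{\mathrm{ci}}=4/3$. For $a\ge0$ we have $\mu(1+a,1)=a+\frac32$ and $\bar\mu(1+a,1)\le a+\log3$, with equality at $a=0$. Hence $\Pi_0=\frac23\log3\approx1.057$, and the example of \cite{CES} is the worst lossless case for this channel.

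Lastly, let $X_1$ be a string of $a\ge2$ bits, let $X_2$ be a position, and let $Y$ be the bit at that position. Then $\cC=\{R\ge0:R_1+R_2\le1\}$ and $\Pi_{\mathrm{ci}}=a+\log a$. In the setting of \cite[Remark~1]{GGY}, separation is therefore not even optimal within a universal constant factor.

\subsection{The Gaussian MAC}

Let $Y=X_1+\cdots+X_K+N$ with $N\sim\mathcal N(0,1)$, and require $\frac1m\sum_i\E[X_{ki}^2]\le P$ for each user. The source and reconstruction alphabets remain finite.

\begin{proposition}\label{prop:gauss}
For every $P>0$,
\begin{equation}
\Pi=K,\qquad \Pi_{\mathrm{ci}}=\frac{K\log(1+P)}{\log(1+KP)}>1 .
\end{equation}
\end{proposition}

\begin{proof}
Appendix~\ref{app:gauss} adapts the proofs of Theorems~\ref{thm:price} and~\ref{thm:ci} to this channel.
\end{proof}

\section{Conclusions}

We have shown that the separation theorem holds over a MAC exactly when the channel has an orthogonal cover with the same capacity region. We have also found the worst-case bandwidth loss of separation for general sources with decoder side information, for conditionally independent sources, and for lossless transmission. None of these results requires knowing the optimal distortion region.

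Two questions remain open. For lossy problems without side information, the worst-case ratio lies between $\Pi_0(W)$ and $\Pi(W)$, and Theorem~\ref{thm:main} says when it equals one, but we have not found its value otherwise. Also, our lossy counterexamples use distortion measures built from the channel. For a prescribed measure, such as Hamming distortion at a positive target, separation may hold over more channels.

\appendices

\section{Auxiliary Lemmas}\label{app:lemmas}

We use Pinsker's inequality in the form $\mathrm{TV}(p,p')\le\sqrt{D(p\|p')}$.

\subsection{From Covers to a Payoff Function}

Given a cover and reference pmfs $r_k(u_k|q)$, put
\[
g_k(x_k)=\sum_qp(q)\,D\big(p(\cdot|x_k,q)\,\|\,r_k(\cdot|q)\big).
\]
We consider only references for which $g$ is finite. If $X_k\sim\nu_k$, then
\begin{equation}\label{radius}
I(X_k;U_k|Q)\le\sum_{x_k}\nu_k(x_k)g_k(x_k),\qquad c_k\le\max_{x_k}g_k(x_k).
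\end{equation}
For $\nu_k$ of full support, the first bound is tight when $r_k$ is the output law. The second is tight when $r_k$ is the capacity-achieving output law.

\begin{lemma}\label{lem:card}
Any cover and references can be replaced, without changing the covered channel or $g$, by ones in which $Q,U_1,\ldots,U_K$ take at most $N_*$ values each.
\end{lemma}

\begin{proof}
Fix $q$ and $k$, and multiply both $p(u_k|x_k,q)$ and $r_k(u_k|q)$ by weights $w(u_k)\ge0$. The channel from $\bX$ to $Y$ in state $q$, the total mass of $r_k(\cdot|q)$, and the $|\mathcal X_k|$ divergences are all linear in $w$. By Carath\'eodory's theorem for cones, some $w$ with at most $N_*$ nonzero entries gives them the same values as $w\equiv1$. Summing the channel over $y$ shows that $p(\cdot|x_k,q)$ remains normalized. Do this for each $q$ and $k$ in turn. Then reweight $p(q)$ in the same way, preserving the channel and $g$.
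\end{proof}

By \eqref{radius}, Lemma~\ref{lem:card} and compactness, every continuous nondecreasing function of $c$ attains its minimum over covers, with alphabets of size at most $N_*$.

For $\lambda\ge0$, a product pmf $\nu=\prod_k\nu_k$ of full support, and a channel $W'$ on the alphabets of $W$, define
\[
\Phi_{\lambda,\nu}(W')=\min_{\text{covers of }W'}\sum_k\lambda_kI(X_k;U_k|Q),\qquad \bX\sim\nu .
\]
This minimum can also be restricted to alphabets of size $N_*$. By compactness, $\Phi_{\lambda,\nu}$ is lower semicontinuous. It is convex because covers can be mixed by enlarging $Q$.

\begin{definition}{(Test)}
A test with weights $\lambda\ge0$ and level $t$ consists of a product pmf $\nu$ of full support, a payoff $\gamma(\bx,y)\in(0,1)$, and constants $\gamma_0\in(0,1)$ and $L>0$, such that
\begin{equation}\label{test}
\sum_k\lambda_kI(X_k;U_k)\ge t+L\big(\E[\gamma(\bX,\hat Y)]-\gamma_0\big)
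\end{equation}
whenever $\bX\sim\nu$, the pairs $(X_k,U_k)$ are independent, and $\bX-\bU-\hat Y$. The channel $W$ \emph{passes} the test if $\E[\gamma(\bX,Y)]\ge\gamma_0$ for $(\bX,Y)\sim\nu W$.
\end{definition}

\begin{lemma}\label{lem:dual}
(a) Let $\Lambda\subset\mathbb R_+^K$ be compact and convex, and let $0\le t<f^*=\min_{\text{covers}}\max_{\lambda\in\Lambda}\lambda\cdot c$. Then $\Phi_{\lambda,\nu}(W)>t$ for some $\lambda\in\Lambda$ and some product pmf $\nu$ of full support.

(b) If $\Phi_{\lambda,\nu}(W)>t$, then $W$ passes a test with input pmf $\nu$, weights $\lambda$ and level $t$.
\end{lemma}

\begin{proof}
(a) The set $\mathcal G$ of vectors $g=(g_k(x_k))_{k,x_k}$ arising from covers of $W$ is convex. Let $\mathcal A$ be the compact convex set of vectors $a\ge0$ with $(\sum_{x_k}a_k(x_k))_k\in\Lambda$. By \eqref{radius}, $\max_{a\in\mathcal A}a\cdot g\ge f^*$ for every $g\in\mathcal G$. The minimax theorem gives a single $a\in\mathcal A$ with $a\cdot g\ge f^*$ on $\mathcal G$. Write $a_k=\lambda_k\nu_k'$ with $\nu'_k$ a pmf, and obtain $\nu_k$ by mixing $\nu_k'$ with the uniform pmf, the latter with weight $\delta$. Since $g\ge0$, the equality case of \eqref{radius} gives $\Phi_{\lambda,\nu}(W)\ge(1-\delta)f^*$. This exceeds $t$ for small $\delta>0$.

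(b) A lower semicontinuous convex function is the supremum of its affine minorants. Choose an affine $\psi\le\Phi_{\lambda,\nu}$ with $\psi(W)>t$. Since $\nu$ has full support, we can write
\[
\psi(W')=\psi(W)+L\big(\E_{\nu W'}[\gamma]-\E_{\nu W}[\gamma]\big),
\]
where $\gamma\in(0,1)$ after scaling and adding a constant. Put $\gamma_0=\E_{\nu W}[\gamma]$. The variables in \eqref{test} form a cover, with constant $Q$, of the channel $W'$ from $\bX$ to $\hat Y$. The left side of \eqref{test} is thus at least $\psi(W')$.
\end{proof}

\subsection{A Converse for Nearly Independent Encoders}

The next lemma extends \eqref{test} to long blocks, and allows the users' data to be weakly dependent.

\begin{lemma}\label{lem:robust}
For every test and every $\epsilon>0$, there is an $\eta>0$ with the following property for all $n$. Let $\bX^n$ be i.i.d.\ with pmf $\nu$, and let $M_1,\ldots,M_K$ be finite random variables with
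\begin{equation}\label{weak}
\Gamma\big((X_1^n,M_1);\ldots;(X_K^n,M_K)\big)\le n\eta .
\end{equation}
If $\hat Y^n$ is a function of $\bM$, then
\[
\frac1n\sum_k\lambda_kI(X_k^n;M_k)\ge t+L\Big(\frac1n\sum_i\E[\gamma(\bX_i,\hat Y_i)]-\gamma_0\Big)-\epsilon .
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $(2KL+1)\delta\le\epsilon/2$.

\emph{Reduction to bounded alphabets:} Let $\pi_i$ be the conditional pmf of $\bX_i$ given $(\bM,\bX^{i-1})$, and let $\pi_{ki}$ be that of $X_{ki}$ given $(M_k,X_k^{i-1})$. Then
\begin{equation}\label{post}
\sum_i\E\Big[D\Big(\pi_i\,\Big\|\prod_k\pi_{ki}\Big)\Big]=\sum_kH(X_k^n|M_k)-H(\bX^n|\bM)\le n\eta,
\end{equation}
because the middle expression equals the left side of \eqref{weak} minus $\Gamma(M_1;\ldots;M_K)$.

Fix a finite $\delta$-net, in total variation, of the pmfs on each $\mathcal X_k$. Let $U_{ki}$ be a net point nearest to $\pi_{ki}$. For a tuple $\bu$ of net points, let $y^*(\bu)$ maximize the mean of $\gamma(\cdot,y)$ under the product pmf $\prod_ku_k$. By \eqref{post}, the expected total variation between $\pi_i$ and $\prod_kU_{ki}$, averaged over $i$, is at most $\sqrt\eta+K\delta$. Both $\hat Y_i$ and $y^*(\bU_i)$ are functions of $(\bM,\bX^{i-1})$, so
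\begin{equation}\label{quant}
\frac1n\sum_i\E[\gamma(\bX_i,y^*(\bU_i))]\ge\frac1n\sum_i\E[\gamma(\bX_i,\hat Y_i)]-2\sqrt\eta-2K\delta .
\end{equation}

\emph{Wringing:} Put $O_{ki}=(X_{ki},U_{ki})$. The tuple $\mathbf O_i$ takes at most $2^a$ values, where $a$ does not depend on $n$ or $\eta$. By \eqref{weak}, $\Gamma(O_1^n;\ldots;O_K^n)\le n\eta$. For any $Q$, the chain rule and the fact that conditioning reduces entropy give
\[
\Gamma(O_1^n;\ldots;O_K^n|Q)\ge\Gamma(O_{1i};\ldots;O_{Ki}|Q)+\Gamma(O_1^n;\ldots;O_K^n|Q,\mathbf O_i).
\]
Start with a constant $Q$. As long as the first term on the right exceeds $\sqrt\eta$ for some $i$, append $\mathbf O_i$ to $Q$. This stops within $n\sqrt\eta$ steps, and then
\begin{equation}\label{wring}
\Gamma(O_{1i};\ldots;O_{Ki}|Q)\le\sqrt\eta\ \text{ for all }i,\qquad \sum_iI(\bX_i;Q)\le H(Q)\le na\sqrt\eta .
\end{equation}

\emph{Applying the test:} For a pmf $p$ of $(\bX,\bU)$ on these fixed alphabets, let $\Psi(p)$ be the left side of \eqref{test} minus its right side, with $\hat Y=y^*(\bU)$. Let
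\[
\Delta(p)=\Gamma\big((X_1,U_1);\ldots;(X_K,U_K)\big)+D(p_{\bX}\|\nu)\geq 0.
\]
Both functions are continuous, and $\Psi\ge0$ wherever $\Delta=0$. Hence $\Delta$ is bounded away from zero on the compact set $\{\Psi\le-\delta\}$. It follows that $\Psi\ge-\delta-G\Delta$ for a constant $G$ that does not depend on $n$ or $\eta$.

Apply this inequality to the law of $(\bX_i,\bU_i)$ given $Q$, and average over $Q$ and $i$. By \eqref{wring},
\[
\frac1n\sum_{i,k}\lambda_kI(X_{ki};U_{ki}|Q)\ge t+L\Big(\frac1n\sum_i\E[\gamma(\bX_i,y^*(\bU_i))]-\gamma_0\Big)-\delta-G(1+a)\sqrt\eta .
\]
On the other hand,
\[
\sum_iI(X_{ki};U_{ki}|Q)\le\sum_i\big(H(X_{ki})-H(X_{ki}|M_k,X_k^{i-1},Q)\big)\le I(X_k^n;M_k)+H(Q).
\]
Together with \eqref{quant}, these bounds give the claim with an error of $(2KL+1)\delta+O(\sqrt\eta)$. This is at most $\epsilon$ for small $\eta$.
\end{proof}

\subsection{The Table Source}

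We next turn the payoff $\gamma$, which involves all users, into a distortion measure that involves only one. Fix integers $b\ge3$ and $\ell\ge2$, and define the following variables.
\begin{itemize}
\item $\bX\sim\nu$.
\item The \emph{table} $T=(T(y,j))$, with $y\in\mathcal Y$ and $1\le j\le\ell$, has i.i.d.\ uniform entries in $\mathbb Z_b$. The column index $J$ is uniform on $\{1,\ldots,\ell\}$. The variables $\bX$, $T$ and $J$ are independent.
\item Given $(\bX,T,J)$, the offsets $\Theta(y)\in\mathbb Z_b$ are independent. The offset $\Theta(y)$ is zero with probability $\gamma(\bX,y)$, and is otherwise uniform on the nonzero values.
\item The \emph{hint} is $V=(J,A)$, where $A(y)=T(y,J)+\Theta(y)$.
\end{itemize}
The hint is uniform and independent of $(\bX,\Theta)$. The pmf of $(\bX,T,V)$ has full support.

A \emph{guess} is a triple $(y,j,a)$, and it is \emph{correct} if $T(y,j)=a$. The hint thus offers one guess $(y,J,A(y))$ for each $y$. Suppose that $W$ passes the test and $\bX$ is sent uncoded. A decoder that knows $V$ can then guess $(Y,J,A(Y))$, which is correct with probability at least $\gamma_0$. The next lemma shows that a description of the table at bounded rate adds almost nothing to strategies of this kind.

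\begin{lemma}\label{lem:table}
Take $n$ i.i.d.\ copies of these variables. Let $F$ be conditionally independent of $(J^n,\Theta^n)$ given $(\bX^n,T^n)$, and put $h=I(F;T^n|\bX^n)$.

(a) We have $I(V^n;F,\bX^n,\Theta^n)\le h/\ell$.

(b) Let $h\le n\rho$, and let the guesses $(\hat Y_i,\hat J_i,\hat A_i)$ be functions of $(F,\bX^n,V^n)$. Then
\begin{equation}\label{xi}
\frac1n\sum_i\Pr(\text{guess $i$ is correct})\le\frac1n\sum_i\E[\gamma(\bX_i,\hat Y_i)]+\xi,\qquad \xi=\sqrt{\frac\rho\ell}+\frac{\rho+1}{\log(b-1)} .
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $\bar T_i=T_i(\cdot,J_i)$. Both $V^n$ and $(J^n,\bar T^n)$ are uniform on the same set, and they determine each other given $\Theta^n$. Hence
\[
I(V^n;F,\bX^n,\Theta^n)=I(J^n,\bar T^n;F,\bX^n,\Theta^n)=I(\bar T^n;F|J^n,\bX^n).
\]
The second equality holds because $\Theta^n-\bX^n-(J^n,T^n,F)$, the pair $(J^n,\bar T^n)$ is independent of $\bX^n$, and $J^n$ is independent of $(\bX^n,T^n,F)$. Since the tables are independent over time,
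\begin{align*}
I(\bar T_i;F|\bar T^{i-1},J^n,\bX^n)&\le I(\bar T_i;F|T^{i-1},J^n,\bX^n)\\
&=\frac1\ell\sum_{j=1}^{\ell}I(T_i(\cdot,j);F|T^{i-1},\bX^n)\le\frac1\ell I(T_i;F|T^{i-1},\bX^n).
\end{align*}
The last step uses the independence of the columns. Summing over $i$ proves (a).

(b) First consider guesses offered by the hint, that is, with $(\hat J_i,\hat A_i)=(J_i,A_i(\hat Y_i))$. Such a guess is correct only if $\Theta_i(\hat Y_i)=0$. Given $\bX^n$, the $\Theta_i$ are independent of one another, and $\Theta^n$ is independent of $F$. By (a),
\[
\sum_iI(\Theta_i;\hat Y_i|\bX^n)\le I(\Theta^n;V^n|F,\bX^n)\le n\rho/\ell .
\]
By Pinsker's inequality, the average of $\Pr(\Theta_i(\hat Y_i)=0)$ exceeds that of $\E[\gamma(\bX_i,\hat Y_i)]$ by at most $\sqrt{\rho/\ell}$.

Next, let $p_i$ be the probability that guess $i$ is correct and not offered by the hint. Given $(\bX^n,V^n)$, each fixed guess not offered by the hint is correct with probability at most $1/(b-1)$. Compare the true law with the one under which $T_i$ and $F$ are conditionally independent given $(\bX^n,V^n)$. Data processing gives
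\begin{equation}\label{fano}
p_i\log(b-1)-1\le I(T_i;F|\bX^n,V^n).
\end{equation}
The $T_i$ are conditionally independent given $(\bX^n,V^n)$, so the right sides sum to at most $I(T^n,V^n;F|\bX^n)=h$. Adding the two contributions gives \eqref{xi}.
\end{proof}

\section{Proof of Theorem~\ref{thm:price}}\label{app:price}

Write $\sigma$ for the right side of \eqref{price}. The cardinality bound was shown after Lemma~\ref{lem:card}.

\subsection{Achievability}

We use the Berger--Tung inner bound without binning; see \cite{WA} for its form with $K$ encoders and side information. It states the following. Let $Q$ be independent of $(\bS,Z)$, and let the $U_k$ be generated independently from $(S_k,Q)$. If reconstructions generated from $(Q,\bU,Z)$ meet the targets, then $(I(S_k;U_k|Q))_k\in\cR$.

Fix a cover and a joint code with lengths $(n,m)$. Apply the bound to the super-source $(\bS^n,Z^n)$, with time-sharing variable $Q^m$. As auxiliaries take the outputs $U_k^m$ of the cover on the inputs $X_k^m(S_k^n)$. From $(Q^m,\bU^m)$, the decoder generates $Y^m$ by \eqref{cover} and runs the joint decoder, so the distortions are unchanged. The rates per super-symbol satisfy
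\[
I(S_k^n;U_k^m|Q^m)\le I(X_k^m;U_k^m|Q^m)\le mc_k .
\]
Taking limits gives $\kJ c\in\cR$, and hence $\kS\le\sigma\kJ$.

\subsection{Converse}

Fix $0<t<\sigma$ and $0<\epsilon<t/2$. By Lemma~\ref{lem:dual}, $W$ passes a test with level $t$ and weights $\lambda\in\Lambda_W$. Take $\eta$ from Lemma~\ref{lem:robust}, and put $\rho=\sigma C_1+1$. Choose $b$ and $\ell$ so large that $\rho/\ell\le\eta$ and $L\xi\le\epsilon$. Consider the problem
\[
S_1=(X_1,T),\qquad S_k=X_k\ \ (k\ge2),\qquad Z=V .
\]
The reconstruction of $S_1$ is a guess, with distortion $0$ if it is correct and $1$ otherwise. The target is $D_1=1-\gamma_0$. The other distortion measures and targets are zero. Uncoded transmission of $\bX$ shows that $\kJ\le1$.

Let $R\in\cR$ attain $\kS$. By achievability, $\|R\|\le\sigma$, so $R_1\le\sigma C_1$. Consider a source code that is within $\epsilon'\le1$ of these rates and targets. Lemma~\ref{lem:table} applies with $F=M_1$, since $h\le H(M_1)\le n\rho$. Part (b) gives
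\begin{equation}\label{payoff}
\frac1n\sum_i\E[\gamma(\bX_i,\hat Y_i)]\ge\gamma_0-\epsilon'-\xi .
\end{equation}

Put $M_2'=(M_2,V^n)$, and $M_k'=M_k$ for $k\ne2$. The guesses are functions of $\bM'$. The pairs $(X_k^n,M_k')$ are functions of
\[
(X_1^n,M_1),\quad(X_2^n,V^n),\quad X_3^n,\ \ldots,\ X_K^n,
\]
respectively. These variables are independent if $V^n$ is omitted, and $V^n$ is independent of $X_2^n$. Their total correlation is therefore $I(V^n;M_1,\bX^n)\le n\rho/\ell\le n\eta$. Moreover, $I(X_k^n;M_k')\le H(M_k)$ for every $k$. Apply Lemma~\ref{lem:robust} to $\bM'$, use \eqref{payoff}, and let $\epsilon'\to0$. This yields
\[
\kS=\|R\|\ge\lambda\cdot R\ge t-L\xi-\epsilon\ge t-2\epsilon .
\]
In particular, $\kJ\ge\kS/\sigma>0$ and $\kS/\kJ\ge t-2\epsilon$. Letting $t\to\sigma$ and $\epsilon\to0$ completes the proof.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Suppose that (iii) fails. We construct a problem that violates (ii) by giving the hint to an encoder and requiring the decoder to recover it. Independent data are added at the other encoders, so that delivering the hint leaves no sum capacity unused.

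\emph{Parameters:} Let $r\in\cC$ satisfy $\sum_kr_k=\Cs$, and number the users so that $r_2>0$. Every cover has $c\ge r$ and $c\ne r$. Since the minimum is attained, $\min_{\text{covers}}\sum_kc_k>\Cs+7\epsilon$ for some $\epsilon\in(0,1]$. By Lemma~\ref{lem:dual}, $W$ passes a test with weights $(1,\ldots,1)$ and level $t=\Cs+7\epsilon$. Take $\eta$ from Lemma~\ref{lem:robust}, and put $\rho=2(\Cs+2)$. Choose $b$ and $\ell$ so that $\rho/\ell\le\min\{\eta,\epsilon\}$ and $L\xi\le\epsilon$.

\emph{The source problem:} Let $B_2=V$ and $\beta=H(V)/r_2$. For $k\ne2$, let $B_k$ have full support and entropy $\beta r_k$, and be independent of all other variables. Set
\[
S_1=(X_1,T,B_1),\qquad S_k=(X_k,B_k)\ \ (k\ge2),
\]
with no side information. This source has full support.

For $k\ge2$, the distortion is $\mathbf 1\{\hat B_k\ne B_k\}$ and $D_k=0$. The reconstruction of $S_1$ is a guess together with an estimate $\hat B_1$, and
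\[
d_1=\mathbf 1\{\text{the guess is wrong}\}+\delta^{-1}\mathbf 1\{\hat B_1\ne B_1\},\qquad D_1=1-\gamma_0 .
\]
Here $\delta>0$ is chosen, by Fano's inequality, so that average symbol error probabilities of at most $\delta$ for all the $B_k$ imply $H(\bB^n|\hat{\bB}^n)\le n\epsilon$.

\emph{Joint coding:} The $B_k$ are independent with entropies $\beta r_k$, so they can be delivered reliably with bandwidth ratio arbitrarily close to $\beta$. The decoder then knows $V^n$. One more channel use per symbol carries $\bX$ uncoded. Thus $\kJ\le1+\beta$.

\emph{Separate coding:} Suppose that $\kS\le1+\beta$. Then some source code has $H(\bM)\le n((1+\beta)\Cs+\epsilon)$ and meets the targets within $\epsilon'=\min\{\delta,\gamma_0,\epsilon/L\}$. Its guesses are correct with average probability at least $\gamma_0-\epsilon'$, and its average error probability for each $B_k$ is at most $\delta$. Since $H(\bB^n)=n\beta\Cs$,
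\begin{equation}\label{residual}
H(\bM|\bB^n)=H(\bM)+H(\bB^n|\bM)-H(\bB^n)\le n(\Cs+2\epsilon).
\end{equation}

We apply Lemma~\ref{lem:table} with $F=(M_1,\bB_{-2}^n)$, for which $h\le h_1:=H(M_1|\bB_{-2}^n)$. Part (a) and \eqref{residual} give
\[
h_1=H(M_1|\bB^n)+I(M_1;V^n|\bB_{-2}^n)\le n(\Cs+2\epsilon)+h_1/\ell .
\]
Hence $h\le h_1\le n\rho$. This bound does not depend on $b$ or $\ell$, although $\beta$ does. All the indices are functions of $(F,\bX^n,V^n)$, so part (b) again gives \eqref{payoff}.

Put $M_k'=(M_k,B_k^n)$. The pair $(X_k^n,M_k')$ is a function of $(X_1^n,M_1,B_1^n)$ if $k=1$, and of $(X_k^n,B_k^n)$ otherwise. As in Appendix~\ref{app:price},
\begin{equation}\label{tc}
\Gamma\big((X_1^n,M_1');\ldots;(X_K^n,M_K')\big)\le I(V^n;F,\bX^n)\le n\min\{\eta,\epsilon\}.
\end{equation}
Lemma~\ref{lem:robust} and \eqref{payoff} now yield
\[
\frac1n\sum_kI(X_k^n;M_k')\ge t-L(\epsilon'+\xi)-\epsilon\ge\Cs+4\epsilon .
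\]
However, $X_k^n$ is independent of $B_k^n$, and the $B_k^n$ are mutually independent. By \eqref{residual} and \eqref{tc},
\[
\sum_kI(X_k^n;M_k')\le\sum_kH(M_k|B_k^n)=H(\bM|\bB^n)+\Gamma(M_1';\ldots;M_K')\le n(\Cs+3\epsilon).
\]
This is a contradiction. Therefore $\kS>1+\beta\ge\kJ$, and (ii) fails.

\section{Proof of Theorem~\ref{thm:ci}}\label{app:ci}

\subsection{Achievability}

Fix a joint code with lengths $(n,m)$, a user $k$, and a cover with $c_k=\hat c_k$. As the auxiliary of user $k$, take the output $(Q^m,U_k^m)$ of its link on the input $X_k^m(S_k^n)$. This costs at most $m\hat c_k$ bits per super-symbol.

To reconstruct $S_k^n$, the decoder draws substitutes for the other sources from their conditional law given $Z^n$. It passes them through their encoders and their links in state $Q^m$, generates a channel output by \eqref{cover}, and runs the joint decoder. By conditional independence, the substitutes have the same joint law with $(S_k^n,Z^n)$ as the true sources. The $k$th distortion is therefore unchanged. Doing this separately for each user gives $\kJ\hat c\in\cR$, so $\kS\le\|\hat c\|\kJ$.

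\subsection{Converse}

\emph{Tests:} Fix $0<\alpha<1/K$ and $0<\epsilon<\min_k\hat c_k/2$. Let $e_k$ be the $k$th unit vector. The value $\Phi_{e_k,\nu}(W)$ depends on $\nu$ only through $\nu_k$. By Lemma~\ref{lem:dual}(a), there is thus a single $\nu$ with $\Phi_{e_k,\nu}(W)>\hat c_k-\epsilon$ for all $k$. Part (b) gives $K$ tests that $W$ passes. Taking $U_j=X_j$ for $j\ne k$ in the $k$th test, we obtain
\begin{equation}\label{onesided}
I(X_k;U)\ge\hat c_k-\epsilon+L_k\big(\E[\gamma_k(\bX,\hat Y)]-\gamma_{0,k}\big)
\end{equation}
whenever $U$ is generated from $X_k$ and $\hat Y$ is generated from $(U,\bX_{-k})$. Put $\rho=\max_k\hat c_k$, and choose $b$ and $\ell$ so that $3L_k\xi/\alpha\le\epsilon$ for all $k$.

\emph{The source problem:} Draw $\bX\sim\nu$. For each $k$, and independently given $\bX$, build a table $T_k$ and a hint $V_k$ from the payoff $\gamma_k$. Let $\Omega$ be independent of these variables, equal to each of $1,\ldots,K$ with probability $\alpha$, and equal to $0$ otherwise. Set
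\[
S_k=(X_k,T_k),\qquad Z=\begin{cases}(k,\bX_{-k},V_k)&\text{if }\Omega=k\ge1,\\0&\text{if }\Omega=0.\end{cases}
\]
The sources are independent, and they remain so given $Z=0$. Given $Z$ with $\Omega=k\geq1$, the $X_j$ with $j\ne k$ are known, and the $T_j$ with $j\ne k$ are independent of one another and of $S_k$. The sources are therefore conditionally independent given $Z$.

The reconstruction of $S_k$ is a guess about $T_k$. The distortion is the indicator that the guess is wrong, and $D_k=1-\alpha\gamma_{0,k}$. Sending $\bX$ uncoded, and using the hint $V_k$ when $\Omega=k$, meets all the targets. Hence $\kJ\le1$.

\emph{Separate coding:} Let $R\in\cR$ and fix $k$. The other indices are independent of $S_k^n$ given $Z^n$, so the decoder could simulate them without changing the $k$th distortion. By the Wyner--Ziv converse \cite{WZ}, there are a variable $U$ generated from $S_k$, and a guess that is a function of $(U,Z)$, such that the guess is correct with probability at least $\alpha\gamma_{0,k}$ and
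\begin{equation}\label{wz}
R_k\ge I(S_k;U|Z)\ge(1-K\alpha)I(S_k;U).
\end{equation}
The second inequality keeps only the term $Z=0$.

We claim that $I(S_k;U)\ge\hat c_k-2\epsilon$. We may assume that $I(S_k;U)\le\rho$, which implies $I(U;T_k|\bX)\le\rho$.

Given $\Omega\ne k$ and $\bX$, the variable $Z$ is independent of $(T_k,U)$. The argument of \eqref{fano} then bounds the probability of a correct guess, given $\Omega\neq k$, by $(\rho+1)/\log b\le\xi$.

Given $\Omega=k$, apply Lemma~\ref{lem:table} with $n=1$ and $F=U$. By part (b), the guess is correct with probability at most $\E[\gamma_k(\bX,\hat Y)]+\xi$, where $\hat Y$ is a function of $(U,\bX_{-k},V_k)$. Obtain $\hat Y'$ by replacing $V_k$ with an independent copy. By part (a) and Pinsker's inequality, this changes the expected payoff by at most $\xi$. Altogether,
\[
\alpha\gamma_{0,k}\le\alpha\big(\E[\gamma_k(\bX,\hat Y')]+2\xi\big)+\xi,
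\]
so $\E[\gamma_k(\bX,\hat Y')]\ge\gamma_{0,k}-3\xi/\alpha$. Since $T_k$ is independent of $\bX$, the pair $(U,\hat Y')$ is admissible in \eqref{onesided}. Thus $I(S_k;U)\ge I(X_k;U)\ge\hat c_k-2\epsilon$, as claimed.

By \eqref{wz}, $\kS\ge(1-K\alpha)\|(\hat c_k-2\epsilon)_k\|>0$, and $\kJ>0$ by achievability. Letting $\alpha,\epsilon\to0$ proves \eqref{priceci}. The criterion for separation follows from this lower bound and from $\kS\le\|\hat c\|\kJ$.

\section{Proof of Theorem~\ref{thm:lossless}}\label{app:lossless}

For lossless problems, $\cR$ is the Slepian--Wolf region \cite{EGK}. Let $\lambda_1\ge\cdots\ge\lambda_K\geq\lambda_{K+1}=0$. We use the subscripts ${\le}k$ and ${>}k$ for the corresponding sets of users. The minimum of $\lambda\cdot R$ is attained at the corner $R_k=H(S_k|S_{>k},Z)$, so
\begin{equation}\label{sw}
\min_{R\in\cR}\lambda\cdot R=\sum_k(\lambda_k-\lambda_{k+1})H(S_{\le k}|S_{>k},Z).
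\end{equation}

\subsection{Achievability}

For joint codes with vanishing distortion, Fano's inequality gives
\[
nH(S_{\le k}|S_{>k},Z)-o(n)\le I(S_{\le k}^n;Y^m|S_{>k}^n,Z^n)\le mI(X_{\le k};Y|X_{>k}).
\]
In the last term, $\bX$ has the time-averaged input pmf; here we used memorylessness and concavity. Hence \eqref{sw} is at most $\kJ\bar\mu(\lambda)$. By \eqref{gauge} and the minimax theorem,
\[
\kS=\max_{\lambda\in\Lambda_W}\min_{R\in\cR}\lambda\cdot R\le\kJ\max_{\lambda\ne0}\frac{\bar\mu(\lambda)}{\mu(\lambda)} .
\]

\subsection{Converse}

Fix $\lambda\neq0$ and a maximizer in \eqref{mubar}. Take independent $B_k$ with $H(B_k)=I(X_k;Y|X_{>k})$, and let $S_k=(B_k,\ldots,B_K)$. User $k$ knows the codewords of users $k+1,\ldots,K$, and can superimpose its own on them according to $p(x_k|x_{>k})$. Successive decoding of $B_K^n,\ldots,B_1^n$ shows that $\kJ\le1$, with vanishing block error probability. By \eqref{sw}, $\kS\ge\bar\mu(\lambda)/\mu(\lambda)$.

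To obtain full support, we perturb the source while keeping the code fixed, as in \cite{WKA}. Fix a code with $n\ge1/\epsilon$, $m\le(1+\epsilon)n$, and block error probability at most $\epsilon$. Mix the source pmf with the uniform pmf, with a weight so small that the block error probability stays below $2\epsilon$. Then $H(\bS^n|\hat{\bS}^n)=O(\epsilon n)$. Use the code on many blocks, and correct the errors by sending Slepian--Wolf indices in time division. This gives $\kJ\le1+O(\epsilon)$. Since \eqref{sw} is continuous in the source pmf, the same ratio is approached.

\section{Proof of Proposition~\ref{prop:gauss}}\label{app:gauss}

Write $\mathsf C(x)=\frac12\log(1+x)$. For this channel, $\|(c,\ldots,c)\|=Kc/\mathsf C(KP)$.

\subsection{Achievability}

Let $U_k=X_k+N_k$ with independent $N_k\sim\mathcal N(0,1/K)$, and let $Y=\sum_kU_k$. This is a cover with $c_k=\mathsf C(KP)$. Assigning all the noise to user $k$ gives a cover with $c_k=\mathsf C(P)$. The achievability arguments of Appendices~\ref{app:price} and~\ref{app:ci} now give the two upper bounds. They apply to these real-valued auxiliaries after quantization: quantizing cannot increase the rates, and since the sources and reconstructions are finite, a fine quantizer changes the least attainable distortions arbitrarily little.

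\subsection{Converse}

The converse arguments require only a test on finite alphabets whose payoff $\gamma_0$ the decoder can attain from one uncoded channel use. In Appendix~\ref{app:ci}, the decoder may also use $\bX_{-k}$ for the $k$th test. We construct such tests directly.

Let $G_k\sim\mathcal N(0,P)$ be independent. Let $X_k$ be the conditional mean of $G_k$ given its cell in a fixed finite partition of the line into intervals, and put $\delta=\E[(G_k-X_k)^2]$. Then $\E[X_k^2]\le P$. Suppose that $U_k$ is generated from $X_k$, and let $v_k$ be the least mean squared error in estimating $X_k$ from $U_k$. The error in estimating $G_k$ is then $v_k+\delta$. By the Gaussian rate-distortion bound,
\[
I(X_k;U_k)\ge I(G_k;U_k)\ge\frac12\log\frac{P}{v_k+\delta}.
\]

Let $\mathcal K$ be a set of $a$ users, let $\hat Y$ be generated from $\bU$, and put $v=\E[(\sum_{k\in\mathcal K}X_k-\hat Y)^2]$. If the pairs $(X_k,U_k)$ are independent, then $v\ge\sum_{k\in\mathcal K}v_k$. By convexity,
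\begin{equation}\label{gtest}
\sum_{k\in\mathcal K}I(X_k;U_k)\ge\frac a2\log\frac{aP}{v+a\delta}.
\end{equation}
A decoder that sees $Y$ and the inputs outside $\mathcal K$ attains $v\le v_0:=aP/(1+aP)+\delta$, by linear estimation followed by rounding to a suitable finite grid.

The right side of \eqref{gtest} is convex and decreasing in $v$. Replacing it by its tangent at $v_0$ gives a test of the form \eqref{test}. The grid plays the role of $\mathcal Y$, the payoff $\gamma$ is a decreasing affine function of the squared error, and the decoder attains $\gamma_0$. As the partition is refined, $\delta\to0$ and the level of the test tends to $a\,\mathsf C(aP)$.

For $a=K$, dividing the test by $\mathsf C(KP)$ puts its weights in $\Lambda_W$, and Appendix~\ref{app:price} gives $\Pi\ge K$. For $a=1$, Appendix~\ref{app:ci} applies with $\hat c_k=\mathsf C(P)$, and gives $\Pi_{\mathrm{ci}}\ge K\mathsf C(P)/\mathsf C(KP)$.

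\end{document}
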